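# The One-Round Manhattan Voronoi Game in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the One-Round Voronoi Game with Manhattan distances in an axis-parallel box with side lengths $a_1\ge\dots\ge a_d$. White places $n\ge2$ points, Black answers with $n$ points, and each player scores the volume that is strictly closer to their own points. Byrne, Fekete, Kalcsics and Kleist solved this game for $d=2$ and asked about higher dimensions. We prove for every $d\ge 2$ that White has a winning strategy if and only if $a_1\ge na_2$, and that this strategy is unique. In all other boxes, Black either wins or forces a draw by playing a mirror image of White's points.

## 1 Introduction

A firm that opens its facilities first must expect a rival to exploit its choice. The *One-Round Voronoi Game* is a geometric model of this situation. *White* chooses a set $W$ of $n$ points in an arena $R$, and then *Black* chooses a set $B$ of $n$ other points. Each player receives the part of $R$ that is strictly closer to their set than to the opponent's. The larger volume wins, and equal volumes give a *draw*.

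For Manhattan distances and a $1\times\rho$ rectangle with $\rho\ge1$, Byrne et al. [3] proved that White wins if $\rho\ge n$ and Black wins otherwise. They left higher-dimensional arenas as an open problem.

Two difficulties appear beyond the plane. First, in the plane one coordinate always accounts for at least half of the distance between two points. For $d\ge3$ this fails, and every Voronoi cell may touch every facet of the box. Second, the cell of a black point against evenly spaced white points can have exponentially many combinatorial types, so its volume cannot be checked case by case.

We obtain the following results for all $d\ge2$ and $n\ge2$ (Theorem 12).

- If $a_1\ge na_2$, White wins by spacing $n$ points evenly along the long axis, and loses with any other set.
- If $a_1<na_2$, White has no winning strategy. If $W$ is disjoint from its mirror image in one of the $d$ central coordinate hyperplanes, Black draws by playing that image. Against every other $W$, Black wins.

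Thus, whether White can win depends only on the two longest sides. The proof is self-contained and recovers the planar theorem of [3] in full. One question remains open: for $d\ge3$ we do not show that Black can always improve the draw to a win.

## 2 Related Work

Competitive location goes back to Hotelling [8]. The Voronoi game was introduced by Ahn et al. [1], who solved it in one dimension. For Euclidean distances, Cheong et al. [4] showed that Black wins the one-round game by a fixed margin in a square, and also in higher dimensions, once $n$ is large. Fekete and Meijer [7] determined the exact Euclidean thresholds for rectangles.

The closest work is that of Byrne et al. [3]. Byrne [2] went on to study Black's best scores against planar rows and grids. Variants with finitely many customers are treated in [5, 6]. We know of no earlier exact threshold for the continuous game in dimension $d\ge3$.

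Section 4 extends the half-cell stealing argument and the reduction to a single black point from [7] and [3]. Lemma 3 builds on the idea in [3] of comparing gain and loss when a black point is moved slightly away from a white one. Section 6 uses two standard tools from probability, exponential tilting and the reflection principle.

## 3 Preliminaries

Let $R=\prod_{k=1}^d[-a_k/2,a_k/2]$ and $\alpha:=\operatorname{vol}(R)/2n$. We write $\|x\|=\sum_k|x_k|$ and $f_P(x)=\min_{p\in P}\|x-p\|$. The points of $W$ are called *sites*. The set $W$ is *unbeatable* if Black cannot win against it, and *winning* if Black can neither win nor draw.

For any two $n$-point sets, disjoint or not, let
$$\operatorname{sh}(B,W):=\operatorname{vol}\{f_B<f_W\}+\tfrac12\operatorname{vol}\{f_B=f_W\}.$$
Then $\operatorname{sh}(B,W)+\operatorname{sh}(W,B)=2n\alpha$. Black wins, draws or loses according as $\operatorname{sh}(B,W)$ is greater than, equal to or less than $n\alpha$.

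For $b\in R$, let $D(b)$ be the set of $x\in R$ with $\|x-b\|<f_W(x)$, and let $N(b)$ be the set where equality holds. Put $\gamma(b):=\operatorname{vol}D(b)+\frac12\operatorname{vol}N(b)$. Then
$$\operatorname{sh}(B,W)\le\sum_{b\in B}\gamma(b). \tag{1}$$
Equality holds if and only if, for almost every $x$, at most one $b\in B$ satisfies $\|x-b\|\le f_W(x)$.

The *cell* $V(w)$ consists of the points whose unique nearest site is $w$. We often translate everything so that $w=0$. Let $\mu(s,t):=\min(|s|,|t|)$ if $st>0$, and $\mu(s,t):=0$ otherwise. Then
$$\|x-v\|-\|x\|=\|v\|-2\sum_k\mu(x_k,v_k). \tag{2}$$
So $x\in V(0)$ if and only if $\sum_k\mu(x_k,v_k)<\|v\|/2$ for all other sites $v$. This gives the following.

**Observation 1.** *If $w$ is a nearest site (the unique nearest site) of $x$, the same holds for every point of the box spanned by $w$ and $x$.*

A site $w$ is *blocked in direction* $e_j$ if another site $v$ satisfies $v_j-w_j\ge\|v-w\|/2$. The direction $-e_j$ is treated likewise. The site is *blocked along axis $j$* if it is blocked in direction $e_j$ or $-e_j$.

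Finally, cut $R$ into $n$ congruent boxes perpendicular to axis $k$. Their centres form the *$k$-row*.

## 4 Half Cells and Single Points

Call $u\in\mathbb R^d$ *generic* if $u\cdot\sigma\ne0$ for all $\sigma\in\{\pm1\}^d$; for example, $\pm e_j$ is generic. With $\sigma(x)$ denoting the sign vector of $x$, define the *half cell*
$$H(w,u):=\{x\in N(w): u\cdot\sigma(x-w)>0\}.$$

**Lemma 2.** *Let $W$ be unbeatable.*

1. *Almost every point of $R$ has a unique nearest site.*
2. *All sites are interior to $R$, and $\operatorname{vol}H(w,u)=\alpha$ for every site $w$ and generic $u$.*
3. *We have $\operatorname{vol}D(b)\le\alpha$ for all $b\in R$, and $\gamma(b)\le\alpha$ for all interior $b$.*

*Proof.* For almost every $x$ and all small $\delta>0$, we have $\|x-w-\delta u\|=\|x-w\|-\delta\, u\cdot\sigma(x-w)$. Hence a black point $w+\delta u$ captures $H(w,u)$ up to an arbitrarily small volume, provided that it lies in $R$. For $u=\pm e_j$, this proviso fails only if the half cell is empty.

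(1) For each site choose $H(w,e_1)$ or $H(w,-e_1)$ independently at random. Almost every point with $m$ nearest sites is covered with probability $1-2^{-m}$. If $m\ge2$ on a set of positive volume, some choice covers more than half of $R$, and Black wins.

(2) The $2n$ half cells $H(w,\pm e_j)$ now partition $R$ up to a null set. If their volumes differ, Black wins by capturing the $n$ largest. So all have volume $\alpha$, and all sites are interior. The same argument then applies to every generic $u$.

(3) Suppose that $\operatorname{vol}D(b)>\alpha$. By Fatou's lemma this persists under small perturbations of $b$, so we may assume that $w-b$ is generic for all sites $w$. For $x\in H(w,w-b)$ and $\sigma=\sigma(x-w)$, we have $\|x-b\|\ge\sigma\cdot(x-b)>\|x-w\|$. These half cells therefore avoid $D(b)$. Black wins by playing $b$ and capturing $n-1$ of them.

For interior $b$ and small $\delta$, a point of $D(b)$ lies in both sets $D(b\pm\delta e_1)$, and almost every point of $N(b)$ lies in one of them. Letting $\delta\to0$ gives $\gamma(b)\le\alpha$. ∎

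## 5 Properties of Unbeatable Sets

Throughout this section, $W$ is unbeatable.

### 5.1 Blocked Sites

Let $w=0$ be blocked in direction $e_j$. Write $x=(z,y)$, where $z=x_j$ and $y$ ranges over the interior of the cross-section of $R$. The *height* $t(y)$ is the length of the interval $\{z>0:(z,y)\in V(w)\}$. The *section* of the cell is $S:=\{y:t(y)>0\}$.

**Lemma 3.** *The height is $1$-Lipschitz with respect to $\|\cdot\|$, and every hyperplane $y_k=0$ bisects $S$.*

*Proof.* If $v$ blocks $w$, then $V(w)\subseteq\{z<v_j\}$ by (2). So the cell keeps a positive distance from the facet of $R$ in direction $e_j$. By Lemma 2, $\int t=\alpha$.

Consider $b=(2\delta,\eta)$ with $\delta$ small and $\|\eta\|\le\delta$, and put $\theta(y):=\frac12(\|y\|-\|y-\eta\|)$. For $z\ge0$,
$$\|x\|-\|x-b\|=2\big(\min(z,2\delta)-\delta+\theta(y)\big),\qquad \|x\|-f_W(x)\le2\operatorname{dist}(x,V(w)).$$
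Hence, if $t(y)>2\delta$, then $D(b)$ contains the interval $(\delta-\theta,\,t+\delta+\theta)$ of the line through $y$. The measure of $\{0<t\le2\delta\}$ tends to zero, so
$$\operatorname{vol}D(b)\ge\alpha+2\int_S\theta-o(\delta). \tag{3}$$
For $\eta=\pm\delta e_k$, we have $2\theta=\pm\delta\operatorname{sgn}y_k$ outside a strip of width $\delta$. By Lemma 2(3), the hyperplane $y_k=0$ must bisect $S$.

Now take $\eta=0$. By (2), $t$ is piecewise affine on a finite polyhedral subdivision, with partial derivatives in $\{-1,0,1\}$. Suppose that it jumps across a facet of this subdivision. Then for some $c>0$ and all small $\delta$, a set of lines of measure at least $c\delta$ lies at distance less than $\delta$ from lines whose height is larger by at least $c$. On each of these lines, $D(b)$ contains $(2\delta,t+c)$. This improves (3) to $\alpha+c^2\delta-o(\delta)$, contradicting Lemma 2(3).

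Thus $t$ agrees almost everywhere with a $1$-Lipschitz function $\tilde t$. Since the cell is open in $R$, the height is lower semicontinuous, so $t\le\tilde t$. By Observation 1, it does not increase as $y$ moves outwards in each coordinate, so $t\ge\tilde t$. ∎

**Theorem 4.** *No site is blocked along two different axes.*

*Proof.* Suppose that some site is blocked along axes 1 and 2. After a reflection, we may assume that it is blocked in direction $e_2$. Among all sites that are blocked in direction $e_2$ and along axis 1, let $w$ have the smallest second coordinate. We may assume that $w=0$ and that $w$ is blocked in direction $e_1$.

Write $V=V(w)$ and $x=(x_1,x_2,y)$, where $y$ lies in the open box $Y$ of the remaining coordinates. For another site $v=(v_1,v_2,v')$, put
$$\tau_v(y):=\tfrac12\|v\|-\sum_{k\ge3}\mu(y_k,v_k).$$
Then $x\in V$ if and only if $\mu(x_1,v_1)+\mu(x_2,v_2)<\tau_v(y)$ for all $v$.

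Apply Lemma 3 to both directions. In the quadrant $x_1,x_2>0$, it allows us to move either way along a line $x_1+x_2=\text{const}$ without leaving $V$. So this part of $V$ is $\{x_1+x_2<\phi(y)\}$, where $\phi$ is continuous and piecewise affine. Moreover, $\phi\le r:=\phi(0)$ and $r>0$.

Fix $y$ with $\phi(y)>0$, and let $J$ be the hypotenuse of the corresponding triangle. With finitely many exceptions, a site $v$ that ties with $w$ at a point $x\in J$ does so on an interval of $J$ around $x$. Then either both terms $\mu(x_i,v_i)$ are locally equal to $x_i$, or both are locally constant. The latter would exclude points of the open triangle from $V$. Consequently, $J$ is covered by the *pieces*
$$\{x\in J:x_1\le v_1,\ x_2\le v_2\}$$
of the sites $v$ with $v_1,v_2>0$ and $\tau_v(y)=\phi(y)$.

**Claim 5.** *We have $\phi\equiv r$.*

*Proof.* Consider an open set of $y$ on which $\phi$ is positive, affine and non-constant. Shrink it so that each $\tau_v$ equals $\phi$ either everywhere or nowhere on it.

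Two pieces cannot overlap in an interval. Indeed, their sites would have the same distance function near a generic point of the overlap, and would both be nearest on an open set just beyond $J$, contrary to Lemma 2(1). If the pieces of $v$ and $\tilde v$ abut, then $\phi(y)$ equals $v_1+\tilde v_2$ or $\tilde v_1+v_2$, which happens only for a null set of $y$. So for almost all $y$ in the open set, one piece covers $J$. Its site has $v_1,v_2\ge\phi(y)$, and $v'\neq0$ because $\tau_v$ is not constant.

Now let $\phi(y_0)=r$, and suppose that $\phi$ is constant on no neighbourhood of $y_0$. There are finitely many sites, so passing to the limit gives a site $v$ with
$$v_1,v_2\ge r,\quad v'\ne0,\quad\tau_v(y_0)=r,\quad \tau_v(y)<r\text{ for some $y$ arbitrarily close to }y_0. \tag{4}$$
Since $\tau_v(0)=\|v\|/2>r$, we have $y_0\neq0$. Thus $0$ belongs to the interior $E$ of $\{\phi=r\}$. If the claim fails, choose $y_0\in Y$ on the boundary of $E$, and choose $v$ as in (4).

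For $y=0$, let $p$ be a site whose piece contains an interval ending at $(r,0)$. Then $p_1\ge r$, $p_2>0$ and $\|p\|=2r$. If $p'\ne0$, then $\phi(\varepsilon p')\le\tau_p(\varepsilon p')<r$ for small $\varepsilon>0$, contrary to $0\in E$. So $p'=0$ and $\tau_p\equiv r$.

The site $p$ is blocked in direction $-e_1$ by $w$. Let $t_p$ be its height in this direction, which is continuous by Lemma 3. Take $0<x_2<\min(p_2,r)$.

- For $y\in E$, the site $p$ is nearest to $(r-x_2,x_2,y)$. Observation 1, Lemma 2(1) and continuity give $t_p(x_2,y_0)\ge p_1-r+x_2$.
- Whenever $\tau_v(y)<r$, the point $(r,x_2,y)$ is closer to $v$ than to $p$, so $t_p(x_2,y)\le p_1-r$.

By (4), these two statements contradict the continuity of $t_p$. ◁

**Claim 6.** *We have $\tau_v\ge r$ on $Y$ for every site $v\ne w$.*

*Proof.* Consider the section of $V$ for the direction $e_1$. Its part with $x_2>0$ is $(0,r)\times Y$. By Lemma 3, its part with $x_2<0$ has the same volume. So the facet of $R$ in direction $-e_2$ is at distance at least $r$ from $w$. The height is at least $r-|x_2|$ by the Lipschitz property. Hence $V$ contains all points $(0,s,y)$ with $|s|<r$ and $y\in Y$. Symmetrically, it contains all such points $(s,0,y)$.

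Let $v$ be a site with, say, $|v_1|\ge|v_2|$. The minimum of $\tau_v$ is
$$\tau_v(v')=\tfrac12(|v_1|+|v_2|-\|v'\|)\le|v_1|.$$
So $(v_1,0,v')\notin V$, which forces $|v_1|\ge r$. The points $(s,0,v')\in V$ with $|s|<r$ now give $\tau_v(v')\ge r$. ◁

By Claim 6, $V$ contains $\{|x_1|+|x_2|<r\}\times Y$. By Lemma 2(2), its parts in the quadrants $x_1,x_2>0$ and $x_1,x_2<0$ have equal volume. As $V$ is open, the latter part is exactly $\{|x_1|+|x_2|<r\}\times Y$ within that quadrant.

For $y=0$, the hypotenuse of this triangle is covered by pieces as before. Their sites satisfy $v_1,v_2<0$ and $\|v\|=2r$. They also satisfy $v'=0$, since otherwise $\tau_v(v')<r$. Let $p$ and $q$ be the sites of pieces containing intervals that end at $(0,-r)$ and $(-r,0)$, respectively. Then $p_2\le-r$ and $q_1\le-r$.

The site $p$ is blocked in direction $e_2$ by $w$. If $p_1=-r$, it is also blocked in direction $e_1$ by $w$. Otherwise $q-p$ is a positive multiple of $e_2-e_1$, and $p$ is blocked in direction $-e_1$ by $q$. In both cases, $p_2<0$ contradicts the choice of $w$. ∎

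### 5.2 Comparing Two Unbeatable Sets

The next theorem replaces the planar reduction to grids. We will apply it to $W$ and its mirror images.

**Theorem 7.** *Any two unbeatable sets are equal or disjoint.*

*Proof.* Let $W\ne W'$ be unbeatable with $P:=W\cap W'\ne\varnothing$. Put $Q:=W\setminus P$ and $Q':=W'\setminus P$.

By (1) and Lemma 2(3), both $\operatorname{sh}(W',W)$ and $\operatorname{sh}(W,W')$ are at most $n\alpha$. Their sum is $2n\alpha$, so equality holds in (1) both ways. Hence, for $w\in P$, almost every point of the cell of $w$ in $W$ belongs to its cell in $W'$, and conversely. With Lemma 2(1), we obtain
$$\{f_Q<f_P\}=\{f_{Q'}<f_P\}\quad\text{up to a null set}. \tag{5}$$

Let $2r$ be the distance between $P$ and $Q\cup Q'$. Among the pairs attaining it, choose a pair $(w,v)$ that differs in the largest number $m$ of coordinates. We may assume that $w=0$ and $v\in Q$, that $v_1,\dots,v_m>0$, and that the other coordinates of $v$ vanish.

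Call $p\in Q\cup Q'$ *aligned* if $\|p\|=2r$ and $p$ has the same sign vector as $v$. Let $\Delta$ be the simplex with vertices $re_1,\dots,re_m$. The *tile* of an aligned point $p$ is
$$M(p):=\{x\in\Delta:x_k\le p_k\text{ for }k\le m\}.$$
It is convex and contains $p/2$ in its interior; interiors are taken relative to $\Delta$. We need three facts.

*(a) The tiles of $Q$ and the tiles of $Q'$ have the same union.* Let $p\in Q$ be aligned, and let $x$ be interior to $M(p)$. Moving from $x$ towards $p$ immediately enters the open set $\{f_Q<r<f_P\}$. By (5), $f_{Q'}(x)\le f_P(x)\le r$. So some $b\in Q'$ has $\|x-b\|\le r$. Since $\|b\|\ge2r$, we get $\|b\|=2r$, and $x$ lies in the box spanned by $0$ and $b$. By the maximality of $m$, the point $b$ is aligned, and $x\in M(b)$. The converse is symmetric.

*(b) Tiles of two points of $Q$ have disjoint interiors.* Otherwise, take $x$ interior to both and on the boundary of no tile. The points of $Q$ nearest to $x$ are exactly the aligned ones whose tile contains $x$, and these have the same distance function near $x$. As in (a), $f_Q<f_P$ on open sets arbitrarily close to $x$. This contradicts Lemma 2(1).

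*(c) Tiles of two points $p,q\in Q$ do not share a piece of a facet.* If they did, two constraints $x_k\le p_k$ and $x_l\le q_l$ would define opposite half-spaces in the affine hull of $\Delta$, with their common boundary passing through the interior of $\Delta$. This requires $m=2$, $k\ne l$ and $p_k,q_l<r$. Then $p_l,q_k>r$, so $w$ is blocked along two axes, contrary to Theorem 4.

Facts (b) and (c) also hold for $Q'$. If covering the convex set $M(v)$ required two or more tiles of $Q'$, two of them would share a piece of a facet. So $M(v)\subseteq M(b)$ for a single $b\in Q'$. Likewise, $M(b)$ lies in a single tile of $Q$, which is $M(v)$ by (b). Hence $M(v)=M(b)$.

The maximum of $x_k$ on $M(p)$ is $\min(p_k,r)$. These maxima and the equation $\|p\|=2r$ determine $p$. Therefore $v=b$, although $Q\cap Q'=\varnothing$. ∎

## 6 Rows and the Main Result

Suppose that $W$ is a row. Scale so that its spacing is 1, and divide all volumes by that of the cross-section, so that $\alpha=\frac12$. Write $x=(z,y)$, where the sites lie at consecutive integers on the $z$-axis. After a translation and a reflection, a black point has the form $b=(s,\eta)$ with $0\le s\le\frac12$, and $0$ is a site. In $R$ we have $\|x-b\|-f_W(x)=\chi(z)-T(y)$, where
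$$\chi(z):=|z-s|-\operatorname{dist}(z,\mathbb Z),\qquad T(y):=\|y\|-\|y-\eta\|.$$
Let $L(t)$ be the length of $\{z\in\mathbb R:\chi(z)<t\}$ plus half the length of $\{\chi=t\}$. For a uniformly random $y$,
$$\gamma(b)\le\mathbb E\,L(T). \tag{6}$$

The function $\chi$ has its minimum $-s$ on $[s,\frac12]$. On either side, it alternates between pieces of slope $\pm2$ and flat pieces. Call the numbers $i\pm s$ for $i=0,1,2,\dots$ *breakpoints*, counted with multiplicity. Away from them,
$$L(t)=\begin{cases}0,&t<-s,\\ t+\frac12\,\#\{\text{breakpoints below }t\},&t>-s.\end{cases} \tag{7}$$
At a breakpoint, $L$ is the mean of its one-sided limits. In particular, $L$ is non-decreasing and $L(0)=\frac12$.

We may assume that all $\eta_k\ge0$. Then $T$ is a sum of independent variables $T_k=|y_k|-|y_k-\eta_k|$. With $q_k:=\eta_k/a_k$, the variable $T_k$ equals $-\eta_k$ with probability $\frac12$, equals $\eta_k$ with probability $\frac12-q_k$, and is uniform on $(-\eta_k,\eta_k)$ with probability $q_k$.

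**Lemma 8.** *Let $n\ge2$. If an unbeatable set lies on a coordinate axis of $R$, then it is the $1$-row and $a_1\ge na_2$.*

*Proof.* The cells are slabs, so by Lemma 2(2) the set is a row. Normalize as above, and suppose that some side perpendicular to the row has length $a_l>1$.

Place $b$ between two sites, with $s=\delta$ and $\eta=\delta'e_l$. Let $\delta'$ decrease to $\delta$, and put $q=\delta/a_l$. The part of Black's region cut off by the ends of the box tends to zero. By (7), $\operatorname{vol}D(b)$ tends to
$$\tfrac12q+(\tfrac12-q)(1+\delta)=\tfrac12+\tfrac12(\delta-q)-q\delta.$$
This exceeds $\frac12$ for small $\delta$, contradicting Lemma 2(3). ∎

**Lemma 9.** *If $a_1\ge na_2$ and $W$ is the $1$-row, then $\gamma(b)<\alpha$ for every $b$ off the first axis.*

*Proof.* After normalization, $a_k\le1$ for $k\ge2$. So $\eta_k\le\frac12$ and $q_k\ge\eta_k$. Decreasing $q_k$ increases $T_k$ stochastically, so in bounding (6) we may assume that $q_k=\eta_k$. We discard the coordinates with $\eta_k=0$; at least one remains.

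Define independent variables $T_k^*$ as follows. The absolute value $|T_k^*|$ is distributed as $|T_k|$. Given this value, $T_k^*$ is positive with probability $\frac12(1-\tanh|T_k^*|)$. For $0\le t<\eta_k$, the bound $\tanh|T_k^*|\le\eta_k$ gives
$$\Pr(T_k^*>t)\ge\tfrac12(1-t-\eta_k)=\Pr(T_k>t),\qquad\Pr(T_k^*<-t)\le\tfrac12(1-t+\eta_k)=\Pr(T_k<-t).$$
Thus $T^*:=\sum_kT_k^*$ stochastically dominates $T$.

Given all absolute values, a sign pattern with sum $t$ has probability proportional to $e^{-t}$. Reversing all signs therefore shows that $\mathbb E\,L(T^*)-\frac12=\mathbb E\,\psi(T^*)$, where
$$\psi(t):=\big(L(t)-\tfrac12\big)+e^{2t}\big(L(-t)-\tfrac12\big)\quad(t>0),\qquad\psi(t):=0\quad(t\le0).$$
We deduce two bounds:
$$\mathbb E\,L(T)-\tfrac12\le\mathbb E\,\psi(T^*),\qquad\mathbb E\,L(T)-\tfrac12\le\mathbb E\,\psi(T). \tag{8}$$
The first holds because $L$ is non-decreasing. For the second, apply domination twice:
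$$\mathbb E[L(T)-\tfrac12;\,T<0]\le\mathbb E[e^{2T^*}(L(-T^*)-\tfrac12);\,T^*>0]\le\mathbb E[e^{2T}(L(-T)-\tfrac12);\,T>0].$$
It remains to show that one of the right-hand sides in (8) is negative.

By (7), $\psi(t)=-t(e^{2t}-1)$ for $0<t<s$, and $\psi(t)=-\frac12(e^{2t}-1-2t)$ for $s<t<1-s$. So $\psi<0$ on $(0,1-s)$. Moreover,
$$\psi(t)<1-\tfrac{12}7t\qquad\text{for }t\ge\tfrac12. \tag{9}$$
For $t<1$, this follows from $L(t)\le t+\frac32$ and $e^{2t}\ge2et>\frac{38}7t$. For $t\ge1$, it follows from $L(t)\le2t+1$ and $e^{2t}>\frac{52}7t-1$.

Hence $\psi(t)<0$ for all $t>0$ outside the *window* $[\frac12,\frac7{12}]$, and $\psi<\frac17$ on the window. If $s\le\frac5{12}$, then $\psi<0$ on all of $(0,\infty)$, and we are done. So let $s>\frac5{12}$. Then
$$|\psi(t)|=t(e^{2t}-1)\ge2t^2(1+t)\ \text{ on }[0,\tfrac5{12}],\qquad|\psi(t)|\ge0.23\ \text{ on }[\tfrac5{12},\tfrac12). \tag{10}$$
Integrating these bounds gives $\int_0^{1/2}|\psi|\ge0.082$.

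**Claim 10.** *If all $\eta_k\le\frac1{10}$, then $\mathbb E\,\psi(T^*)<0$.*

*Proof.* Condition on the absolute values, and consider a sign pattern whose sum $t$ lies in the window. Let $c$ be its first partial sum exceeding $\frac1{24}$, so that $c\le\frac{17}{120}$. Reverse the signs in this initial segment.

This map is injective, because the segment can be recovered from the first partial sum below $-\frac1{24}$. It multiplies the probability by $e^{2c}$, and the new sum is $t'=t-2c\in[\frac{13}{60},\frac12)$.

- If $t'\ge\frac14$, then $|\psi(t')|>0.16$ by (10).
- If $t'<\frac14$, then $2c>\frac14$, and $e^{2c}|\psi(t')|\ge e^{1/4}\cdot\frac{13}{60}(e^{13/30}-1)>0.15$.

Both values exceed $\frac17$, so each pattern in the window is outweighed by its image. All other patterns with a positive sum contribute negatively, and some pattern has a positive sum. ◁

**Claim 11.** *If some $\eta_k\ge\frac1{10}$, then $\mathbb E\,\psi(T)<0$.*

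*Proof.* Write $h=\eta_k$ and condition on the other summands. Then $T$ ranges over an interval $[\ell,u]$ with $u=\ell+2h$, and the conditional expectation is
$$\Psi:=\tfrac12\psi(\ell)+\tfrac12\int_\ell^u\psi+(\tfrac12-h)\psi(u).$$
It vanishes if $u\le0$. Since $u>0$ with positive probability, it suffices to show that $\Psi<0$ whenever $u>0$. For $u<\frac12$ this is clear.

If $\ell\ge\frac12$, the conditional mean of $T$ is $\ell+h-h^2\ge0.59>\frac7{12}$. So $\Psi<0$ by (9).

Finally, let $\ell<\frac12\le u$, and put $\theta:=\max(\ell,0)$. Then $\frac12-h\le\frac14+\frac\theta2$. By (9), the positive contributions to $\Psi$ total at most
$$\tfrac1{336}+\tfrac17\big(\tfrac14+\tfrac\theta2\big)<0.0387+\tfrac\theta{14}.$$
If $\theta\ge\frac5{12}$, this is less than $0.075$, while $\frac12|\psi(\ell)|\ge0.115$.

If $\theta<\frac5{12}$, then $|\psi|$ is increasing on $[0,\theta]$. By (10), the negative contributions have absolute value at least
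$$\tfrac12|\psi(\theta)|+\tfrac12\int_\theta^{1/2}|\psi|\ \ge\ \tfrac12(1-\theta)|\psi(\theta)|+0.041\ \ge\ 0.8\,\theta^2+0.041.$$
This exceeds the positive part, because $\frac\theta{14}-0.8\,\theta^2<0.0016$ for all $\theta$. ◁

Together with (6) and (8), the two claims prove the lemma. ∎

We can now determine when White wins.

**Theorem 12.** *Let $d\ge2$ and $n\ge2$, and let $R$ have side lengths $a_1\ge\dots\ge a_d$. White has a winning strategy if and only if $a_1\ge na_2$. More precisely:*

1. *If $a_1\ge na_2$, the $1$-row is winning, and Black wins against every other set.*
2. *Let $a_1<na_2$. If $W$ is disjoint from its mirror image in some hyperplane $x_k=0$, Black draws by playing that image. Otherwise Black wins.*
3. *If $a_1<na_2$ and $d=2$, Black wins against every $W$, as first shown in [3].*

*Proof.* (1) Let $W$ be the $1$-row. By Lemma 9, a black point off the axis has $\gamma<\alpha$. A black point on the axis has $\gamma=\alpha$ if it lies in one of the $n-1$ gaps between sites, and $\gamma<\alpha$ otherwise.

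So (1) gives $\operatorname{sh}(B,W)\le n\alpha$, and equality would require all $n$ black points to lie in the gaps. In that case two of them share a gap. Both of their regions $D(b)$ then contain a slab around the middle of that gap, so inequality (1) is strict. Hence the row is winning.

By Theorem 7, any other unbeatable set would be disjoint from the row. Black could then play the row and win against it, a contradiction.

(2) A disjoint mirror image gives a draw by symmetry. Suppose that $W$ meets each of its $d$ mirror images and is unbeatable. The images are unbeatable too, so by Theorem 7 they all equal $W$.

A site with a nonzero $k$th coordinate is then blocked along axis $k$ by its own mirror image. By Theorem 4, every site lies on a coordinate axis. Suppose that $ce_k$ and $c'e_l$ are sites with $k\ne l$ and $|c|\ge|c'|>0$. Then $c'e_l$ is blocked along axis $k$ by $ce_k$, as well as along axis $l$, which is impossible. So $W$ lies on a single axis, and Lemma 8 gives $a_1\ge na_2$, a contradiction.

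(3) In the plane, any two sites block each other along an axis in which they differ most. If $W$ is unbeatable, Theorem 4 shows that this is the same axis for all pairs, and that their difference in the other coordinate is strictly smaller. By (2), the section of every cell is the entire cross-section. Lemma 3 then places all sites on that axis of $R$, and Lemma 8 again gives a contradiction. ∎

For $n=1$, White wins in every box by playing the centre. Indeed, $\|x-b\|+\|x+b\|\ge2\|x\|$ shows that White keeps $-D(b)$. White also keeps a neighbourhood of the centre that is disjoint from $-D(b)$.

## 7 Open Problems

The main remaining question is whether optimal play can end in a draw. By Theorem 12, this would require $d\ge3$, $a_1<na_2$, and an unbeatable set that is disjoint from one of its mirror images. We conjecture that no such set exists, so that Black wins whenever White does not.

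It would also be interesting to determine how large a margin Black can guarantee when $a_1<na_2$, and to find the corresponding threshold for Euclidean distances in higher-dimensional boxes.

## References

1. H.-K. Ahn, S.-W. Cheng, O. Cheong, M. Golin, and R. van Oostrum. Competitive facility location: the Voronoi game. *Theoretical Computer Science* 310:457–467, 2004.
2. T. Byrne. The Stackelberg game: responses to regular strategies. arXiv:2211.06472, 2022.
3. T. Byrne, S. P. Fekete, J. Kalcsics, and L. Kleist. Competitive location problems: balanced facility location and the One-Round Manhattan Voronoi Game. *Annals of Operations Research* 321:79–101, 2023. arXiv:2011.13275.
4. O. Cheong, S. Har-Peled, N. Linial, and J. Matoušek. The one-round Voronoi game. *Discrete & Computational Geometry* 31:125–138, 2004.
5. M. de Berg, S. Kisfaludi-Bak, and M. Mehr. On one-round discrete Voronoi games. arXiv:1902.09234, 2019.
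6. M. de Berg and G. van Wordragen. Improved bounds for discrete Voronoi games. arXiv:2602.16518, 2026.
7. S. P. Fekete and H. Meijer. The one-round Voronoi game replayed. *Computational Geometry* 30:81–94, 2005.
8. H. Hotelling. Stability in competition. *The Economic Journal* 39:41–57, 1929.
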